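\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

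\title{Localizing subcategories and residue fields\\ over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Antieau and Stevenson classified the localizing subcategories of the derived
category of a small category over a commutative noetherian ring in terms of the
fibers over the residue fields. We determine the range of this classification.
Over an arbitrary commutative ring it holds if and only if the residue fields
generate the derived category of the ring. It extends to all flat algebras if
and only if, in addition, every residue field has a bounded Tor algebra. For a
noetherian ring this means regularity, so the extension to flat linear
categories stated by Antieau and Stevenson fails over every singular noetherian
ring. For algebras whose fibers have finite Hochschild dimension, the only
obstruction comes from singular points of residue characteristic zero.

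\paragraph{Mathematics Subject Classification 2020}
Primary: 18G80, 16E35. Secondary: 13D07, 13D09, 16G20.
\end{abstract}

\section{Introduction}

Suppose that a commutative ring $R$ acts on a triangulated category $\T$ with
coproducts. To describe the lattice $\Loc(\T)$ of localizing subcategories, the
triangulated subcategories closed under coproducts, one would like to regard
$\T$ as a family over $\Spec R$ and to work in one fiber at a time. When $\T$ is
suitably enhanced, it has a fiber $\T_{k(p)}$ over each residue field $k(p)$, and
base change gives a map
\[
f\colon\Loc(\T)\longrightarrow\prod_{p\in\Spec R}\Loc(\T_{k(p)}),\qquad
f(\Lrm)(p)=\langle k(p)\otimes_R\Lrm\rangle .
\]
Here the brackets denote the localizing subcategory generated. We say that $\T$
is \emph{classified by its fibers} if $f$ is an isomorphism of lattices.

The first result of this kind is Neeman's theorem~\cite{Nee92} that $\D(R)$ is
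classified by its fibers when $R$ is noetherian. He later treated the
colocalizing subcategories as well~\cite{Nee11}, and he showed that the
noetherian hypothesis cannot simply be dropped~\cite{Nee00}. Alonso, Jerem\'ias,
and Loureiro~\cite{AJL} call $R$ \emph{point generated} if the residue fields
generate $\D(R)$ as a localizing subcategory, and they extend both
classifications to such rings. Balchin, G\'omez, and Stevenson~\cite{BGS} prove
that every ring whose module category has Gabriel dimension is point generated.

Antieau and Stevenson~\cite[Corollary~4.3]{AS} extended Neeman's theorem to
the derived category $\D(RC)$ of representations of any small category $C$ over
a noetherian ring $R$. They also state that their argument applies to all flat
$R$-linear categories \cite[Remarks~2.6 and~4.4]{AS}. Related fiberwise results
over noetherian rings are due to Benson, Iyengar, Krause, and
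Pevtsova~\cite{BIKP}, for finite projective algebras over a regular base, to
G\'omez~\cite{Gom}, for tensor ideals, and to Hrbek and Sabatini~\cite{HS}, for
t-structures.

Our main theorem replaces the noetherian hypothesis of~\cite{AS} by a necessary
and sufficient condition.

\begin{theorem*}[\ref{cor:main}]
Let $R$ be a commutative ring and $C$ a nonempty small category. The map
\[
f\colon\Loc(\D(RC))\longrightarrow\prod_{p\in\Spec R}\Loc(\D(k(p)C))
\]
is surjective, and it is an isomorphism of lattices if and only if $R$ is point
generated. The same statements hold for colocalizing subcategories, with
$\Hom_R(k(p),-)$ in place of $k(p)\otimes_R-$.
\end{theorem*}

The proof in~\cite{AS} rests on the assertion that, for $Y$ in a fiber, the object
$k(p)\otimes_RY$ is a sum of suspensions of $Y$. This assertion is false already
for $R=\ZZ$ (Example~\ref{ex:nonsplit}). We show instead that, for every ring
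$R$, the bimodule $k(p)\otimes_Rk(p)$ is an extension of two sums of suspensions
of the diagonal bimodule. This also repairs the proof in the noetherian case.

It is natural to hope that the classification holds for every $R$-linear
category, or at least for the flat ones. It does not, and our second theorem
identifies the rings for which it does.

\begin{theorem*}[\ref{thm:flat}, \ref{thm:regular}]
For a commutative ring $R$ the following are equivalent:
\begin{enumerate}
\item every stable $R$-linear category is classified by its fibers;
\item $\D(A)$ is classified by its fibers for every $R$-algebra $A$ which is free
as an $R$-module;
\item $R$ is point generated, and for each prime $p$ one has
$\Tor_n^R(k(p),k(p))=0$ for $n\gg0$.
\end{enumerate}
If $R$ is noetherian, these conditions hold if and only if $R$ is regular, and
it suffices to test \textup{(2)} on algebras of finite rank.
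\end{theorem*}

Given~\cite{AS,BIKP}, the sufficiency of regularity is to be expected; the point
is its necessity. For instance, over the dual numbers there is a counterexample
of rank seven (Example~\ref{ex:seven}). This contrasts with the theorem of Lowen
and Van den Bergh~\cite[\S7]{LVdB} that the localizing Serre subcategories of a
Grothendieck category are unchanged by a nilpotent deformation.

If the fibers are required to be homologically well behaved, the answer depends
on the characteristic.

\begin{theorem*}[\ref{thm:smooth}]
Let $R$ be noetherian. Then $\D(A)$ is classified by its fibers for every flat
$R$-algebra $A$ whose fibers have finite Hochschild dimension if and only if
$R_p$ is regular whenever $k(p)$ has characteristic zero.
\end{theorem*}

A classification survives even where these theorems fail. Over a point
generated ring $f$ is always injective, and its image consists of the families
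whose members are closed under the functors $k(p)\otimes_R-$
(Theorem~\ref{thm:general}). Over a noetherian ring this closure condition
disappears if residue fields are replaced by Koszul complexes
(Proposition~\ref{prop:koszul}).

Statements from~\cite{AS} are numbered as in the arXiv version. As in that paper,
the lattices we consider are allowed to be large.

\section{Preliminaries on base change}

Complexes are graded homologically, and tensor products and $\Hom_R$ are
derived. We regard $\D(R)$ as a symmetric monoidal $\infty$-category and use the
formalism of~\cite[\S\S4.7, 4.8.4]{HA}. A \emph{stable $R$-linear category} is a
$\D(R)$-module $\T$ in presentable $\infty$-categories. The basic example is
$\D(A)$, where $A$ is an $R$-algebra or a small dg category over $R$. For
$M\in\D(R)$, the endofunctor $M\otimes_R-$ of $\T$ has a right adjoint
$\Hom_R(M,-)$.

A localizing subcategory of $\T$ is closed under all colimits. A colocalizing
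subcategory, that is, a triangulated subcategory closed under products, is closed
under all limits. We write $\langle X\rangle$ and $\langle X\rangle^\Pi$ for the
localizing and colocalizing subcategories generated by $X$.

\begin{lemma}\label{lem:tensor}
For $M\in\D(R)$ and $X\in\T$ we have $M\otimes_RX\in\langle X\rangle$ and
$\Hom_R(M,X)\in\langle X\rangle^\Pi$.
\end{lemma}

\begin{proof}
Either condition on $M$ defines a localizing subcategory of $\D(R)$ containing $R$.
\end{proof}

Let $K$ be an $E_\infty$-algebra over $R$, for instance a commutative dg algebra.
The base change $\T_K=\D(K)\otimes_{\D(R)}\T$ is the category of $K$-modules in
$\T$. Thus $\D(A)_K=\D(K\otimes_RA)$ and $\D(RC)=\D(\ZZ C)_R$. The forgetful
functor $i_*\colon\T_K\to\T$ is conservative. It has a left adjoint
$i^*=K\otimes_R-$ and a right adjoint $i^!=\Hom_R(K,-)$.

\begin{lemma}\label{lem:bar}
For $Y\in\T_K$ we have $Y\in\langle i^*i_*Y\rangle$ and
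$Y\in\langle i^!i_*Y\rangle^\Pi$.
\end{lemma}

\begin{proof}
The augmented simplicial object $(i^*i_*)^{\bullet+1}Y\to Y$ splits after
applying $i_*$. Since $i_*$ is conservative and preserves colimits, $Y$ is the
colimit of the objects
$(i^*i_*)^{n+1}Y\simeq i^*(K^{\otimes n}\otimes_Ri_*Y)$. These lie in
$\langle i^*i_*Y\rangle$ by Lemma~\ref{lem:tensor}. In the same way, $Y$ is the
limit of the objects $(i^!i_*)^{n+1}Y\simeq i^!\Hom_R(K^{\otimes n},i_*Y)$,
which lie in $\langle i^!i_*Y\rangle^\Pi$.
\end{proof}

Everything will depend on whether, conversely, $i^*i_*Y$ is built from $Y$.

\begin{definition}
We call $\T$ \emph{unipotent at} $K$ if $i^*i_*$ belongs to the localizing
subcategory generated by the identity in the category of colimit-preserving
endofunctors of $\T_K$.
\end{definition}

Suppose that $\T=\U_R$ for a map $S\to R$ and a stable $S$-linear category $\U$.
Then $\T_K=\U_K$. The $S$-linear colimit-preserving endofunctors of $\D(K)$ are
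the $K\otimes_SK$-modules \cite[Theorem~4.8.4.1]{HA}. Tensoring with $\U$, we
associate to each $M\in\D(K\otimes_SK)$ an $S$-linear endofunctor $M\otimes_K-$
of $\T_K$. This assignment preserves colimits. It takes the diagonal bimodule $K$
to the identity and $K\otimes_RK$ to $i^*i_*$. The construction makes sense for
$E_\infty$-algebras $S$ and $R$, and it is compatible with restricting $S$.

\begin{lemma}\label{lem:unipotent}
\textup{(1)} If $\T=\U_R$ as above and $K\otimes_RK\in\langle K\rangle$ in
$\D(K\otimes_SK)$, then $\T$ is unipotent at $K$.

\textup{(2)} If $\T$ is unipotent at $K$, then $i^*i_*Y\in\langle Y\rangle$ and
$i^!i_*Y\in\langle Y\rangle^\Pi$ for all $Y\in\T_K$.
\end{lemma}

\begin{proof}
Part (1) follows from the preceding paragraph. For (2), evaluation at $Y$
preserves colimits of functors. Moreover, passing to right adjoints turns colimits
of functors into limits, and it takes $i^*i_*$ to $i^!i_*$.
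\end{proof}

\section{Generalities on localizing subcategories and their fibers}

In this section $\T$ is any stable $R$-linear category. For each prime $p$ we fix
a connective $E_\infty$-algebra $K_p$ over $R$ with $H_0(K_p)=k(p)$, and we write
$i_p^*,i_{p*},i_p^!$ for the associated functors. Outside this section and
Proposition~\ref{prop:koszul} we always take $K_p=k(p)$. The arguments here are
adapted from \cite[\S\S3--4]{AS}, with Lemma~\ref{lem:bar} taking the place of
the splitting used there.

\begin{lemma}\label{lem:orthogonal}
If $p\neq q$, then $i_q^*i_{p*}=0$ and $i_q^!i_{p*}=0$.
\end{lemma}

\begin{proof}
The algebra $K_p\otimes_RK_q$ is connective with $H_0=0$, so it vanishes. The
underlying objects of $i_q^*i_{p*}Y$ and $i_q^!i_{p*}Y$ are
$(K_q\otimes_RK_p)\otimes_{K_p}Y$ and $\Hom_{K_p}(K_p\otimes_RK_q,Y)$.
\end{proof}

A \emph{section} is a family $\sigma$ of localizing subcategories
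$\sigma(p)\subseteq\T_{K_p}$. We call a localizing subcategory of $\T_{K_p}$
\emph{invariant} if it is closed under $i_p^*i_{p*}$, and we call a section
invariant if all its members are. Define order-preserving maps between
$\Loc(\T)$ and the lattice of sections by
\[
f(\Lrm)(p)=\langle i_p^*\Lrm\rangle,\qquad
g(\sigma)=\{X\in\T\mid i_p^*X\in\sigma(p)\text{ for all }p\}.
\]
For colocalizing subcategories we make the same definitions with $i_p^!$ in place
of $i_p^*$ and $\langle-\rangle^\Pi$ in place of $\langle-\rangle$.

\begin{theorem}\label{thm:general}
The following hold both for localizing and for colocalizing subcategories.
\begin{enumerate}
\item The image of $f$ consists of the invariant sections, and $fg(\sigma)=\sigma$
for each invariant section $\sigma$.
\item If $R$ is point generated, then $gf$ is the identity. Hence $f$ is an
isomorphism onto the lattice of invariant sections.
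\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lrm$ be localizing. We first note that
\begin{equation}\label{eq:f}
f(\Lrm)(p)=\{Y\in\T_{K_p}\mid i_{p*}Y\in\Lrm\}.
\end{equation}
The right side is localizing, and it contains $i_p^*\Lrm$ by
Lemma~\ref{lem:tensor}. The opposite inclusion follows from Lemma~\ref{lem:bar}.

It follows from \eqref{eq:f} that $f(\Lrm)$ is invariant. Now let $\sigma$ be
invariant. By definition $fg(\sigma)\subseteq\sigma$. If $Y\in\sigma(p)$, then
$i_{p*}Y\in g(\sigma)$ by invariance and Lemma~\ref{lem:orthogonal}, so
$Y\in fg(\sigma)(p)$ by \eqref{eq:f}. This proves (1).

For (2), the inclusion $\Lrm\subseteq gf(\Lrm)$ is clear. Let $X\in gf(\Lrm)$. By
\eqref{eq:f}, the localizing subcategory
$\{M\in\D(R)\mid M\otimes_RX\in\Lrm\}$ contains every $K_p$. It therefore contains
every $K_p$-module, and in particular $k(p)$. As $R$ is point generated, it contains
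$R$. Thus $X\in\Lrm$.

The colocalizing case has the same proof. One uses the second halves of
Lemmas~\ref{lem:tensor}, \ref{lem:bar}, and~\ref{lem:orthogonal}, and the
localizing subcategory $\{M\mid\Hom_R(M,X)\in\Lrm\}$ of $\D(R)$.
\end{proof}

Combining this with Lemma~\ref{lem:unipotent} gives the criterion we shall use.

\begin{corollary}\label{cor:criterion}
If $\T$ is unipotent at every $K_p$, then $f$ is surjective. If in addition $R$ is
point generated, then $f$ and $g$ are inverse isomorphisms of lattices. Both
statements also hold for colocalizing subcategories.\qed
\end{corollary}

\section{Proof of the main theorem}

We begin by explaining why an argument is needed even for noetherian rings. The
link between splitting and lifting in the next example is familiar from the work
of Auslander, Ding, and Solberg~\cite{ADS}.

\begin{example}\label{ex:nonsplit}
Let $R=\ZZ$, let $C$ be the cyclic group of prime order $\ell\geq5$, and let $Y$
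be the indecomposable $\FF_\ell C$-module of dimension two. We claim that the
counit $i^*i_*Y\to Y$ has no section.

The complex $i^*i_*Y$ has homology $Y$ in degrees $0$ and $1$, and no other
homology. A section would thus give a map $i^*i_*Y\to\Sigma Y$ which is bijective
on $H_1$. Its adjoint is an extension $0\to Y\to Y'\to Y\to0$ of $\ZZ C$-modules
whose connecting map $\Tor_1^\ZZ(\FF_\ell,Y)\to Y/\ell Y$ is bijective. Then $Y'$
is free of rank two over $\ZZ/\ell^2$ and $Y'/\ell Y'\cong Y$. A generator of $C$
acts on $Y'$ by a matrix $1+N$ with $N\not\equiv0$ and $N^2\equiv0$ modulo $\ell$.
But then $(1+N)^\ell=1+\ell N\neq1$, a contradiction.

The counit does split on all summands of objects $i^*X$, so $Y$ is not such a
summand. This contradicts \cite[Lemma~3.7]{AS}. It also shows that the closure
$\add(k(p)\otimes_R\Lrm)$ under summands, which is used to define $f$
in~\cite{AS}, need not be localizing. It has to be replaced by
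$\langle k(p)\otimes_R\Lrm\rangle$.
\end{example}

We shall see that in general the failure of splitting is no worse than in this
example. As in the construction of Cohen rings, the idea is to lift a
differential basis of the residue field. Without completeness this need not yield
a coefficient ring, and the following lemma deals with what is left over.

\begin{lemma}\label{lem:etale}
Let $k/k_0$ be a separable field extension with $\Omega_{k/k_0}=0$, and put
$B=k\otimes_{k_0}k$. Let $M\in\D(B)$ be connective, and suppose that $B$ acts on
each $H_n(M)$ through the multiplication map $B\to k$. Then $M$ is a direct sum of
suspensions of $k$.
\end{lemma}

\begin{proof}
The field $k$ is a filtered union of localizations of smooth $k_0$-algebras. The
Hochschild--Kostant--Rosenberg theorem~\cite{HKR} therefore gives
$\Tor^B_n(k,k)\cong\Omega^n_{k/k_0}=0$ for $n>0$. So the unit map
$V\to k\otimes_BV$ is an equivalence for every $k$-vector space $V$, and hence for
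every truncation $V=\tau_{\leq n}M$. Consequently the cone of $M\to k\otimes_BM$
agrees with that of $\tau_{>n}M\to k\otimes_B\tau_{>n}M$, which has homology only
in degrees greater than $n$. As $n$ is arbitrary, $M\simeq k\otimes_BM$. Thus $M$
is restricted from $\D(k)$, where every object is a sum of suspensions of $k$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $S\to R$ be a homomorphism of commutative rings. Let $p\in\Spec R$ lie over
$q\in\Spec S$, and write $k=k(p)$ and $k_0=k(q)$. Suppose that $k/k_0$ is
separable and that $\Tor^S_n(k_0,k_0)=0$ for $n>d$. Then $k\otimes_Rk$ has a
filtration in $\D(k\otimes_Sk)$ with at most $d+1$ layers, each of which is a
direct sum of suspensions of $k$.
\end{proposition}

\begin{proof}
We may replace $R$ by $R_p$. We first reduce to the case $\Omega_{k/k_0}=0$.
Choose elements $x_\alpha\in k$ whose differentials form a basis of
$\Omega_{k/k_0}$. By separability they are algebraically independent over $k_0$,
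and $k$ is separable over $k_1=k_0(x_\alpha)$, with $\Omega_{k/k_1}=0$; see
\cite[\S26]{Mat}. Lifting the $x_\alpha$ to $R$ factors $S\to R$ through the
polynomial ring $S'=S[X_\alpha]$. The prime of $S'$ below $p$ is $qS'$, and its
residue field is $k_1$. Flat base change and localization give
\[
\Tor^{S'}_n(k_1,k_1)\cong k_1\otimes_{k_0}\Tor^S_n(k_0,k_0).
\]
So $S'\to R$ satisfies the hypotheses. The conclusion for $S'$ implies the one for
$S$, by restriction along $k\otimes_Sk\to k\otimes_{S'}k$.

Assume then that $\Omega_{k/k_0}=0$, and consider the maps of $E_\infty$-algebras
\[
\Gamma=k_0\otimes_Sk_0\longrightarrow E=k\otimes_Sk\longrightarrow
\Lambda=k\otimes_Rk .
\]
We have $H_0(\Gamma)=k_0$. The Postnikov filtration of the $\Gamma$-module $\Gamma$
thus has at most $d+1$ layers, each a sum of suspensions of $k_0$. Applying
$-\otimes_\Gamma\Lambda$, we obtain a filtration of the $\Lambda$-module $\Lambda$
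whose layers are sums of suspensions of $\overline\Lambda=k_0\otimes_\Gamma\Lambda$.

The action of $E$ on $\overline\Lambda$ factors through
$k_0\otimes_\Gamma E\simeq k\otimes_{k_0}k=B$. Moreover, $\overline\Lambda$ is a
connective $B$-algebra with $H_0(\overline\Lambda)=k$, and $B\to k$ is the
multiplication map. Each $H_n(\overline\Lambda)$ is a module over
$H_0(\overline\Lambda)$, so Lemma~\ref{lem:etale} applies. Hence $\overline\Lambda$
is a sum of suspensions of $k$ over $B$, and therefore also over $E$.
\end{proof}

The hypotheses hold with $d=1$ for $S=\ZZ$ and any $R$, because prime fields are
perfect. Lemma~\ref{lem:unipotent} and Corollary~\ref{cor:criterion} now give the
following.

\begin{theorem}\label{thm:integral}
Let $R$ be a commutative ring and $\U$ a stable $\ZZ$-linear category. Then $\U_R$
is unipotent at every residue field of $R$. In particular $f$ is surjective, and it
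is an isomorphism with inverse $g$ if $R$ is point generated. This holds both for
localizing and for colocalizing subcategories.\qed
\end{theorem}

\begin{corollary}\label{cor:main}
Let $R$ be a commutative ring and $C$ a nonempty small category. Both for
localizing and for colocalizing subcategories of $\D(RC)$, the map $f$ is
surjective, and it is an isomorphism of lattices if and only if $R$ is point
generated.
\end{corollary}

\begin{proof}
Apply the theorem to $\U=\D(\ZZ C)$. It remains to show that $f$ is not injective
when $\mathrm{N}=\langle k(p)\mid p\in\Spec R\rangle$ is a proper subcategory of
$\D(R)$.

Let $\Lrm\subseteq\D(RC)$ consist of the objects with all values in $\mathrm{N}$.
This localizing subcategory is proper, as it does not contain the constant diagram
$R$. But it contains every object restricted from a fiber, so
$f(\Lrm)=f(\D(RC))$ by \eqref{eq:f}.

Since $\mathrm{N}$ is proper and generated by a set, Bousfield localization
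provides $M\neq0$ in $\D(R)$ with $\Hom_R(k(p),M)=0$ for all $p$. The constant
diagram $M$ is killed by every $i_p^!$. It therefore generates a nonzero
colocalizing subcategory which has the same image under $f$ as the zero subcategory.
\end{proof}

\begin{remark}
If $R$ contains a field, we can take $S$ to be the prime field and $d=0$ in
Proposition~\ref{prop:key}. For $\D(RC)$ the splitting of \cite[Lemma~3.7]{AS} is
then correct, and the two definitions of $f$ agree.
\end{remark}

For a simply laced Dynkin quiver $Q$ and any field $k$, the lattice $\Loc(\D(kQ))$
is the lattice $\mathrm{NC}(Q)$ of noncrossing partitions; see~\cite{IT} and the
proof of \cite[Corollary~5.1]{AS}. So the latter result extends as follows.

\begin{corollary}
Let $Q$ be a simply laced Dynkin quiver and $R$ a commutative ring. Then $f$
identifies $\Loc(\D(RQ))$ with the lattice of functions $\Spec R\to\mathrm{NC}(Q)$
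if and only if $R$ is point generated.\qed
\end{corollary}

\section{Flat algebras}\label{sec:flat}

We now consider categories that need not be defined over $\ZZ$. Fix a prime $p$,
and write $k=k(p)$ and $\Lambda_*=\Tor^R_*(k,k)$. We shall construct algebras for
which the passage from $X$ to $i^*i_*X$ detects the multiplication of $\Lambda_*$.
We work with left modules.

Let $\Delta$ be one of two quivers. The quiver $\Delta_\infty$ has an arrow
$1\to0$ and a loop at $1$, and the quiver $\Delta_2$ is $2\to1\to0$. Let $B$ be the
path algebra $R\Delta$ modulo all paths of length two. A $B$-module $Y$ unrolls to a
complex of $R$-modules
\[
\widetilde Y=(\cdots\to Y_1\to Y_1\to Y_0)\qquad\text{or}\qquad
\widetilde Y=(Y_2\to Y_1\to Y_0),
\]
with $Y_0$ in degree zero. For a complex $Y$ of $B$-modules, let $\widetilde Y$ be
the direct sum totalization of the resulting double complex. This functor is exact
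and commutes with direct sums. It preserves quasi-isomorphisms, as one sees from the
increasing filtration by columns.

Call a $B$-module $M$ \emph{admissible} if every $M_j$ is free over $R$, if $M_0=R$,
and if the image of $M_1\to M_0$ lies in $p$. Put $P=\widetilde M$. The map $R\to k$
in degree zero is a chain map $\varepsilon\colon P\to k$. Let
$V_M\subseteq\Lambda_{>0}$ be the image of $H_{>0}(k\otimes_RP)$ under the induced
map $\varepsilon_*$. Finally, form the one-point extension
\[
A_M=\begin{pmatrix}B&M\\0&R\end{pmatrix}.
\]
It is free as an $R$-module, of finite rank if $M$ is. An $A_M$-module is a triple
$(Y,U,\mu)$ consisting of a $B$-module $Y$, an $R$-module $U$, and a $B$-linear map
$\mu\colon M\otimes_RU\to Y$.

\begin{proposition}\label{prop:obstruction}
Let $M$ be admissible, and suppose that no nonzero homogeneous element of
$\Lambda_*$ is annihilated by $V_M$. Then $\D(k\otimes_RA_M)$ has a localizing
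subcategory which is not invariant. In particular, $\D(A_M)$ is not classified by
its fibers.
\end{proposition}

\begin{proof}
Write $A=A_M$, $A_k=k\otimes_RA$, and $P_k=k\otimes_RP$. A complex $(Y,U,\mu)$ of
$A_k$-modules determines a chain map
$\widetilde\mu\colon P_k\otimes_kU\to\widetilde Y$. So each $x\in H_n(P_k)$ gives a
natural map
\[
\theta_x\colon H_*(U)\longrightarrow H_{*+n}(\widetilde Y).
\]
These maps commute with connecting homomorphisms up to the sign $(-1)^n$. Note that
$H_0(P_k)=k$. The objects for which $\theta_1$ is bijective form a localizing
subcategory of $\D(A_k)$. For such an object, $H_*(U)$ is a graded module over the
tensor algebra $\Theta$ on $H_{>0}(P_k)$, with $x$ acting by $\theta_1^{-1}\theta_x$.

Call a graded $\Theta$-module \emph{torsion} if each of its nonzero graded quotients
contains a nonzero homogeneous element annihilated by $\Theta_{>0}$. Equivalently,
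the module is a transfinite extension of shifts of $k$. Torsion modules are closed
under submodules, quotients, extensions, and direct sums, and under twisting the
action of each $x$ by $(-1)^{|x|}$. The long exact homology sequence therefore shows
that
\[
\Lrm=\{(Y,U,\mu)\in\D(A_k)\mid\theta_1\text{ is bijective and }H_*(U)
\text{ is torsion}\}
\]
is localizing.

Let $X$ be the $A_k$-module with $U=Y_0=k$ and $Y_j=0$ for $j\neq0$, and with $\mu$
the identity at the vertex $0$. This is a module because $M$ is admissible. Clearly
$X\in\Lrm$.

Choose a projective resolution $Z=(Y',U',\mu')$ of $X$ over $A$, so that
$i^*i_*X=k\otimes_RZ$. Since $A$ is free over $R$, both $U'$ and $\widetilde{Y'}$
are projective resolutions of $k$ over $R$. The chain map
$\widetilde{\mu'}\colon P\otimes_RU'\to\widetilde{Y'}$ lifts the corresponding map
for $X$. In $\D(R)$ it is therefore the composite
\[
P\otimes_Rk\xrightarrow{\ \varepsilon\otimes1\ }k\otimes_Rk
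\xrightarrow{\ \mathrm{mult}\ }k .
\]
Now apply $k\otimes_R-$ and take homology. Both $H_*(k\otimes_RU')$ and
$H_*(k\otimes_R\widetilde{Y'})$ are identified with $\Lambda_*$. By the definition of
the product on $\Tor$, the map $\theta_x$ becomes multiplication by
$\varepsilon_*(x)$. Thus $\theta_1$ is the identity, and by hypothesis the
$\Theta$-module $\Lambda_*$ is not torsion. So $i^*i_*X\notin\Lrm$.

By Theorem~\ref{thm:general}(1), no section with value $\Lrm$ at $p$ lies in the
image of $f$.
\end{proof}

To apply this we need a graded form of Sweedler's theorem~\cite{Swe} that a Hopf
algebra with a nonzero integral is finite dimensional. We include the short proof.

\begin{lemma}\label{lem:socle}
If $0\neq a\in\Lambda_n$ and $\Lambda_{>0}\,a=0$, then $\Lambda_m=0$ for all $m>n$.
\end{lemma}

\begin{proof}
Insertion of a unit in the middle gives a map of algebras
\[
k\otimes_Rk\longrightarrow k\otimes_Rk\otimes_Rk\simeq
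(k\otimes_Rk)\otimes_k(k\otimes_Rk).
\]
Since $\Lambda_0=k$, this induces the usual comultiplication
$\psi\colon\Lambda_*\to\Lambda_*\otimes_k\Lambda_*$, which makes $\Lambda_*$ a
connected graded-commutative bialgebra. Let $J$ be the ideal generated by
$\psi(\Lambda_{>0})$. Then $J\psi(a)=0$.

For $x$ homogeneous of positive degree, $\psi(x)-x\otimes1$ is a sum of tensors whose
left factors have degree less than $|x|$. Induction on the degree of the left factor
gives $\Lambda_*\otimes\Lambda_*=J+1\otimes\Lambda_*$. Hence, for $x\in\Lambda_m$,
\[
(x\otimes1)\psi(a)\in(1\otimes\Lambda_*)\psi(a)\subseteq
\Lambda_{\leq n}\otimes\Lambda_* .
\]
The component of $(x\otimes1)\psi(a)$ in $\Lambda_m\otimes\Lambda_*$ is $x\otimes a$.
So $x=0$ if $m>n$.
\end{proof}

\begin{theorem}\label{thm:flat}
For a commutative ring $R$ the following are equivalent:
\begin{enumerate}
\item every stable $R$-linear category is classified by its fibers;
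\item $\D(A)$ is classified by its fibers for every $R$-algebra $A$ which is free as
an $R$-module;
\item $R$ is point generated, and for each prime $p$ one has
$\Tor_n^R(k(p),k(p))=0$ for $n\gg0$.
\end{enumerate}
When they hold, the colocalizing subcategories of every stable $R$-linear category
are classified by the fibers as well.
\end{theorem}

\begin{proof}
Assume (3). By Proposition~\ref{prop:key} with $S=R$ and by
Lemma~\ref{lem:unipotent}, every stable $R$-linear category is unipotent at every
residue field. Corollary~\ref{cor:criterion} gives (1) and the last assertion.
Clearly (1) implies (2).

Assume (2). The case $A=R$ and Corollary~\ref{cor:main} show that $R$ is point
generated. Fix $p$, and choose a free resolution $(F,\partial)$ of $R/p$ with $F_0=R$.
Take $\Delta=\Delta_\infty$, $M_0=R$, and $M_1=\bigoplus_{n\geq1}F_n$. Let the arrow
$1\to0$ act by $\partial$ on $F_1$ and by zero on the other summands. Let the loop act
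by zero on $F_1$ and by $\partial$ on the other summands. This defines an admissible
module.

The inclusions $F_n\subseteq P_n$ form a chain map $F\to P$ which is compatible with
the maps to $k$. Localizing at $p$ shows that $H_*(k\otimes_RF)\to\Lambda_*$ is
bijective, so $V_M=\Lambda_{>0}$. By (2) and Proposition~\ref{prop:obstruction},
$\Lambda_{>0}$ annihilates a nonzero homogeneous element. Lemma~\ref{lem:socle} shows
that $\Lambda_*$ is bounded.
\end{proof}

The conditions of the theorem hold for some rings which are not noetherian, such as
a valuation domain with value group $\ZZ^2$ ordered lexicographically. On the other
hand, they fail for very small rings.

\begin{example}\label{ex:seven}
Let $R$ be $k[t]/(t^2)$, or $\ZZ/\ell^2$ with $t=\ell$ a prime. Take
$\Delta=\Delta_\infty$ and $M_0=M_1=R$, with both arrows acting by $t$. Then $P$ is the
minimal resolution of the residue field, so $V_M=\Lambda_{>0}$ and $\Lambda_*$ is
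unbounded. By Lemma~\ref{lem:socle} and Proposition~\ref{prop:obstruction}, $\D(A_M)$
is not classified by its fibers. The algebra $A_M$ is free of rank seven. It is given
by three vertices $*,0,1$, by arrows $a\colon*\to0$, $b\colon*\to1$,
$\eta\colon1\to0$, $\delta\colon1\to1$, and by the relations
\[
\delta^2=\eta\delta=0,\qquad\delta b=tb,\qquad\eta b=ta .
\]
\end{example}

To obtain examples of finite rank over every singular noetherian ring we use Tate's
construction~\cite{Tate}. Let $(R,\mathfrak m,k)$ be noetherian and local. An
\emph{acyclic closure} $G\to k$ is a resolution by a commutative dg algebra, built as
follows. One starts with the Koszul complex on a minimal generating set of
$\mathfrak m$. Then, degree by degree, one adjoins variables that kill a minimal
generating set of the homology. The variables of odd degree are exterior variables,
those of even degree are divided power variables, and there are finitely many in each
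degree. The theorem of Gulliksen and Schoeller says that
$\partial G\subseteq\mathfrak mG$; see \cite[Theorem~6.3.5]{Avr}. Thus $k\otimes_RG$
has zero differential, and $\Lambda_*$ is the tensor product of the exterior and
divided power algebras on these variables.

\begin{lemma}\label{lem:finite}
Suppose that $R$ is noetherian and that $R_p$ is not regular. Then there is an
admissible module $M$ of finite rank, with $\Delta=\Delta_\infty$, which satisfies the
hypothesis of Proposition~\ref{prop:obstruction}. If $k$ has characteristic zero, there
is also such a module with $\Delta=\Delta_2$.
\end{lemma}

\begin{proof}
Let $(K,\partial)$ be the Koszul complex over $R$ on elements of $p$ which minimally
generate $pR_p$. Since $R_p$ is not regular, $H_1(K)_p\neq0$. Choose a cycle $z\in K_1$
whose class is part of a minimal generating set of $H_1(K)_p$. Minimality of the
generators of $pR_p$ gives $z\in pK_1$. There is an acyclic closure $G$ over $R_p$ that
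contains $K_p$ and a divided power variable $y$ of degree two with $\partial y=z$.

Take $M_0=R$, and let $M_1$ be the underlying module of $K$. For $w\in K$ write $w_j$
for its component in $K_j$. Let the loop act by $d(w)=\partial w+zw$, and let the arrow
$1\to0$ act by $w\mapsto(dw)_0=\partial w_1$. We have $d^2=0$, because $z$ is a cycle of
degree one and $z^2=0$. So $M$ is admissible. Define
\[
\varphi\colon P\to G,\qquad
\varphi_n(w)=\sum_{j\geq0}w_{n-2j}\,y^{(j)} .
\]
This is a chain map lifting $\varepsilon$, since for $n\geq1$
\[
\partial\varphi_n(w)=\sum_{j\geq0}(\partial w_{n-2j}+zw_{n-2j-2})\,y^{(j)}
=\sum_{j\geq0}(dw)_{n-1-2j}\,y^{(j)} .
\]
For $j\geq1$, the element $1\in K=P_{2j}$ is a cycle in $k\otimes_RP$, because
$d(1)=z\in pK$. It maps to $y^{(j)}$. Hence $V_M$ contains $y^{(j)}$ for all $j\geq1$.

A nonzero element of $\Lambda_*$ has a unique expression $a=\sum_{j=0}^ma_jy^{(j)}$ with
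the $a_j$ not involving $y$, and
\[
y^{(N)}a=\sum_{j=0}^m\binom{N+j}{j}a_j\,y^{(N+j)} .
\]
In characteristic zero this is nonzero for $N=1$. In characteristic $\ell>0$ it is nonzero
when $N$ is a power of $\ell$ greater than $m$, since all the binomial coefficients are then
$1$ modulo $\ell$. This proves the first claim.

In characteristic zero we only needed $y\in V_M$. So we may instead take $\Delta=\Delta_2$
and $M=(R\xrightarrow{z}K_1\xrightarrow{\partial}R)$, with the map $P\to G$ that extends
the canonical maps in degrees $0$ and $1$ and sends the generator in degree two to $y$.
\end{proof}

\begin{theorem}\label{thm:regular}
For a commutative noetherian ring $R$ the following are equivalent:
\begin{enumerate}
\item every stable $R$-linear category is classified by its fibers;
\item $\D(A)$ is classified by its fibers for every $R$-algebra $A$ which is free of finite
rank as an $R$-module;
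\item $R$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Noetherian rings are point generated~\cite{Nee92}, and a regular local ring has finite
global dimension. So (3) implies (1) by Theorem~\ref{thm:flat}. Clearly (1) implies (2).
Finally, (2) implies (3) by Lemma~\ref{lem:finite} and Proposition~\ref{prop:obstruction}.
\end{proof}

Over a singular ring one can recover the classification by thickening the fibers.

\begin{proposition}\label{prop:koszul}
Let $R$ be noetherian. For each $p$, let $K_p$ be the Koszul dg algebra over $R_p$ on a
finite generating set of $pR_p$. For every stable $R$-linear category $\T$, the map
$f\colon\Loc(\T)\to\prod_p\Loc(\T_{K_p})$ is an isomorphism of lattices. The same holds for
colocalizing subcategories.
\end{proposition}

\begin{proof}
Write $K_p=R_p\otimes_O\ZZ$, where $O=\ZZ[t_1,\dots,t_r]$. The homology of
$\ZZ\otimes_O\ZZ$ is an exterior algebra on $r$ generators. So its Postnikov filtration is
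finite, and the layers are sums of suspensions of $\ZZ$. Applying $R_p\otimes_O-$ shows that
$K_p\otimes_RK_p\in\langle K_p\rangle$ in $\D(K_p\otimes_RK_p)$. Now use
Lemma~\ref{lem:unipotent} with $S=R$, and Corollary~\ref{cor:criterion}.
\end{proof}

\section{Fibers of finite Hochschild dimension}

The \emph{Hochschild dimension} of an algebra $A_k$ over a field $k$ is its projective
dimension over $A_k\otimes_kA_k^{\op}$. In positive characteristic the proof of
Lemma~\ref{lem:finite} needed divided powers of arbitrarily large degree. We now show that
no such obstruction can occur when the Hochschild dimension is finite.

\begin{proposition}\label{prop:charp}
Let $R$ be noetherian, and let $p$ be a prime whose residue field $k$ has characteristic
$\ell>0$. Let $A$ be a flat $R$-algebra such that $A_k=k\otimes_RA$ has finite Hochschild
dimension $N$. Then $\T=\D(A)$ is unipotent at $k$.
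\end{proposition}

\begin{proof}
Replacing $R$ by the completion of $R_p$ changes neither $\T_k$ nor $\Lambda=k\otimes_Rk$. So
we may assume that $R$ is complete local. By Cohen's theorem \cite[\S29]{Mat}, there is a
discrete valuation ring $W$ with uniformizer $\ell$ and a local map $W\to R$ which is an
isomorphism on residue fields. Put $F=k\otimes_WR$ and
\[
\Lambda'=k\otimes_Fk\simeq\Lambda\otimes_{k\otimes_Wk}k .
\]
The homology of $k\otimes_Wk$ is $k$ in degrees $0$ and $1$. Hence the $\Lambda$-module
$\Lambda$ is an extension of $\Lambda'$ and $\Sigma\Lambda'$. It therefore suffices to show
that the endofunctor $\Lambda'\otimes_k-$ of $\T_k$ is built from the identity.

We first describe $\Lambda'$. Let $G$ be an acyclic closure over $R$, and choose $e\in G_1$
with $\partial e=\ell$. This defines a map of commutative dg algebras from the Koszul complex
of $\ell$ over $W$ to $G$. So $k\otimes_Wk\to\Lambda$ is modeled by the map from the exterior
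algebra on one generator to $k\otimes_RG$ which sends the generator to the class $\bar e$ of
$e$. Consequently $\Lambda'$ is modeled by $(k\otimes_RG)\langle u\rangle$, where $u$ is a
divided power variable of degree two with $\partial u=\bar e$. If $\bar e=0$, the differential
vanishes. If $\bar e\neq0$, then $\bar e$ can be taken as one of the exterior variables, and
the model is quasi-isomorphic to $(k\otimes_RG)/(\bar e)$.

In either case $\Lambda'$ is modeled by a tensor product of exterior and divided power
algebras with zero differential, with finitely many variables in each degree. In
characteristic $\ell$, the divided power algebra on $y$ is the tensor product of the truncated
polynomial algebras of height $\ell$ on the elements $y^{(\ell^j)}$, $j\geq0$. Collecting the
factors whose generators have degree at most $N$, we obtain a decomposition of graded algebras
\[
\Lambda'=C\otimes_k\Lambda'' ,
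\]
where $C$ is finite dimensional and $\Lambda''_n=0$ for $0<n\leq N$. Regard $\Lambda''$ as a
quotient of $\Lambda'$. The ideals $C_{\geq n}\otimes\Lambda''$ form a finite filtration of
$\Lambda'$ whose layers are sums of suspensions of $\Lambda''$. So it suffices to treat the
$\Lambda'$-module $\Lambda''$.

We have $\T_k=(\T_F)_k$, and $F$ is a $k$-algebra. Thus $\Lambda'$-modules act on
$\T_k=\D(A_k)$ by $k$-linear functors, that is, by bimodules. This gives a colimit-preserving
functor
\[
\Phi\colon\D(\Lambda')\longrightarrow\D(A_k\otimes_kA_k^{\op}),\qquad\Phi(k)=A_k .
\]
The underlying complex of $\Phi(M)$ is $M\otimes_kA_k$, so
$H_*(\Phi(M))\cong H_*(M)\otimes_kA_k$, naturally in $M$.

The fiber of $\Phi(\Lambda'')\to\Phi(k)=A_k$ has homology only in degrees greater than $N$,
while the bimodule $A_k$ has a projective resolution of length $N$. So this map has a section
$s$. Each homogeneous $a\in\Lambda''$ defines a $\Lambda'$-linear map
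$m_a\colon\Sigma^{|a|}\Lambda''\to\Lambda''$ with $m_a(1)=a$. Letting $a$ run through a
homogeneous basis of $\Lambda''$, we obtain a map of bimodules
\[
\bigl(\Phi(m_a)\circ\Sigma^{|a|}s\bigr)_a\colon
\bigoplus_a\Sigma^{|a|}A_k\longrightarrow\Phi(\Lambda'') .
\]
On homology it sends an element $b$ of the summand indexed by $a$ to $a\otimes b$, so it is an
equivalence. Hence $\Lambda''\otimes_k-$ is a sum of suspensions of the identity functor.
\end{proof}

\begin{theorem}\label{thm:smooth}
For a commutative noetherian ring $R$ the following are equivalent:
\begin{enumerate}
\item $\D(A)$ is classified by its fibers for every flat $R$-algebra $A$ whose fibers
$k(p)\otimes_RA$ have finite Hochschild dimension;
\item the same holds for those $A$ which are in addition free of finite rank over $R$;
\item $R_p$ is regular whenever $k(p)$ has characteristic zero.
\end{enumerate}
\end{theorem}

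\begin{proof}
Assume (3), and let $A$ be as in (1). At primes of residue characteristic zero, $\D(A)$ is
unipotent by Proposition~\ref{prop:key} with $S=R$. At the remaining primes it is unipotent by
Proposition~\ref{prop:charp}. So (1) follows from Corollary~\ref{cor:criterion}. Clearly (1)
implies (2).

If (3) fails, Lemma~\ref{lem:finite} gives an admissible module $M$ of finite rank for
$\Delta_2$ such that $\D(A_M)$ is not classified by its fibers. The fiber of $A_M$ at any prime
$q$ is a triangular matrix algebra with four diagonal entries, each equal to $k(q)$. Its
normalized bar resolution relative to the diagonal subalgebra $k(q)^4$ is a projective bimodule
resolution of length at most three. So (2) fails.
\end{proof}

Thus, over $\FF_\ell[t]/(t^2)$ or $\ZZ/\ell^2$, the derived category of every flat deformation
of a homologically smooth algebra has the same lattice of localizing subcategories as its
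fiber. Over $\QQ[t]/(t^2)$, the map $f$ already fails to be surjective for a deformation of a
directed algebra with four simple modules.

\begin{thebibliography}{99}

\bibitem{AJL}
L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez, and E.~Loureiro Novo,
\emph{Colocalizing subcategories on differentially graded algebras}, arXiv:2606.09398.

\bibitem{AS}
B.~Antieau and G.~Stevenson,
\emph{Derived categories of representations of small categories over commutative noetherian
rings}, Pacific J. Math. \textbf{283} (2016), 21--42; arXiv:1507.00456.

\bibitem{ADS}
M.~Auslander, S.~Ding, and \O.~Solberg,
\emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem{Avr}
L.~L. Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra,
Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{BGS}
S.~Balchin, J.~O. G\'omez, and G.~Stevenson,
\emph{The importance of being isolated}, arXiv:2605.19617.

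\bibitem{BIKP}
D.~Benson, S.~B. Iyengar, H.~Krause, and J.~Pevtsova,
\emph{Fibrewise stratification of group representations}, arXiv:2204.10431.

\bibitem{Gom}
J.~O. G\'omez, \emph{Fiberwise building and stratification in tensor triangular geometry},
arXiv:2501.12711.

\bibitem{HKR}
G.~Hochschild, B.~Kostant, and A.~Rosenberg,
\emph{Differential forms on regular affine algebras},
Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

\bibitem{HS}
M.~Hrbek and E.~Sabatini,
\emph{Telescope conjecture for quiver representations over artinian rings}, arXiv:2509.14179.

\bibitem{IT}
C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers},
Compos. Math. \textbf{145} (2009), 1533--1562.

\bibitem{LVdB}
W.~Lowen and M.~Van den Bergh, \emph{Deformation theory of abelian categories},
Trans. Amer. Math. Soc. \textbf{358} (2006), 5441--5483.

\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

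\bibitem{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Nee92}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{Nee00}
A.~Neeman, \emph{Oddball Bousfield classes}, Topology \textbf{39} (2000), 931--935.

\bibitem{Nee11}
A.~Neeman, \emph{Colocalizing subcategories of $D(R)$},
J. Reine Angew. Math. \textbf{653} (2011), 221--243.

\bibitem{Swe}
M.~E. Sweedler, \emph{Integrals for Hopf algebras}, Ann. of Math. (2) \textbf{89} (1969),
323--335.

\bibitem{Tate}
J.~Tate, \emph{Homology of Noetherian rings and local rings},
Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}
\end{document}
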